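\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[CHERN BANDS ON HYPERBOLIC ORBIFOLDS]
{CHERN BANDS ON HYPERBOLIC ORBIFOLDS:\\
FRACTIONAL THRESHOLDS FOR DENSITY AND DECAY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many states a band on the hyperbolic plane must contain in
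order to carry a given Hall conductance. Let $P$ be a projection commuting with
the magnetic translations of a cocompact Fuchsian group of orbifold Euler
characteristic $-\phi$. If the kernel of $P$ is summable against
$e^{(n-1)d/2}$, where $n$ is a positive integer and $d$ is the distance, and if
its Hall conductance $C$ is not zero, then $P$ has more than $n|C|\phi/2$ states
per cell. For surface groups this is the only restriction, and the extremal
bands are Landau levels. It follows that no Chern band decays faster than every
exponential. We also obtain the order structure on $K_0$ of the full twisted
$C^*$-algebra of a surface group. In a disordered band with summable projection,
the states which are not summably localized number at least $|C|\phi/2$ per
cell. Thus the {\em orbifold Euler characteristic} enters the quantum Hall
effect as a sharp {\em fractional threshold}.
\end{abstract}

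\maketitle

\section*{Introduction}

This paper combines twisted index theory with the geometry of flat bundles on
surfaces, in order to decide which quantum numbers can belong to a band of
electrons on the hyperbolic plane. The noncommutative approach to the quantum
Hall effect \cite{BES} was carried over to hyperbolic surfaces in \cite{CHMM},
and to orbifolds by Marcolli and Mathai \cite{MM1}, \cite{MM2}. For a cocompact
Fuchsian group $\Gamma$ with orbifold Euler characteristic $-\phi$, they found
that the higher trace of the area cocycle takes the values $\phi C$, $C\in\Z$,
on $K$-theory. They proposed $\phi$ as a source of fractional quantum numbers.
In that formula, however, $\phi$ is the area of a cell divided by $2\pi$, and
the conductance normalized by area is the integer $C$. We show that the Euler
characteristic has a role which no normalization removes.

An element of $K$-theory is a difference of projections, whereas a band is an
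actual projection $P$. One therefore wants to know which pairs $(\tr P,C)$ occur,
where $\tr P$ is the number of states per cell, and how well localized $P$ can
be. In the Euclidean plane a Landau level has $C=1$, a Gaussian kernel, and a
density as small as we please. For the irrational rotation algebras every class
of positive trace is represented by a projection \cite{Rie}. The {\em reduced}
twisted algebras of surface groups have strict comparison \cite{RTV}, so the
trace governs positivity there as well.

The answer is different once the kernel of $P$ is summable. Write $P(\gamma)$ for
the block of $P$ joining a cell to its translate by $\gamma$, and $|\gamma|$ for
the hyperbolic distance between the two cells. Our main result, Theorem
\ref{main}, says that for every integer $n\ge1$, every magnetic field, and every
idempotent $P$ with $C\neq0$,
\begin{equation}\label{ineq}
\sum_{\gamma\in\Gamma}\|P(\gamma)\|\,e^{(n-1)|\gamma|/2}<\infty
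\qquad\Longrightarrow\qquad
\tr P>n\,|C|\,\frac{\phi}{2}.
\end{equation}
No bound on the size of the sum is assumed. When $\Gamma$ is torsion-free, every
$K$-theory class which satisfies the inequality is represented by a projection
with this decay (Theorem \ref{converse}). For every $\Gamma$ the constant $n/2$
is optimal.

After fixing notation in section 1, we prove the case $n=1$ in section 2, for all
projections over the full twisted $C^*$-algebra. Such a projection defines a
vector bundle over a moduli space of stable bundles. If the trace were too
small, an effective Brill--Noether cycle would give this vector bundle a nonzero
Chern class above its rank. Families of flat bundles were used in higher index
theory by Lusztig \cite{Lu}, and Chern classes as obstructions to positivity in
$K_0$ by Villadsen \cite{Vi}. The same moduli spaces are the Brillouin zones of
hyperbolic band theory \cite{MR}, \cite{Ray}.

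In section 3 we prepare the reduction of general $n$ to $n=1$. We construct a
surface which maps to the given one with degree $n$ and has $n^2$ times its Euler
characteristic, as Hitchin's spectral curves do \cite{Hit}. We then represent
$\Gamma$ by $n\times n$ matrices over the $\ell^1$ algebra of the new
fundamental group, with growth at most $e^{(n-1)|\gamma|/2}$. The graphs used
come from the work of Fock and Goncharov \cite{FG}, \cite{Gon}. The passage from
local systems on the spectral surface to local systems on the base is the
nonabelianization of \cite{GMN}, given noncommutative coefficients in \cite{GK}.
Closed leaves are crossed by infinite products, as in \cite{BD}, \cite{MMMZ}.
Bounding the resulting matrices by those of a positive representation is the idea
behind the domination theorems of Barman and Gupta \cite{BG1}, \cite{BG2}. We
prove the version that we need in full.

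Section 4 contains the proof of \eqref{ineq} and of its converse. Two
consequences are that a Chern projection cannot decay faster than every
exponential, and that the twisted $\ell^1$ algebra of a hyperbolic surface group
has no nontrivial idempotent, at any flux. Both statements are false for $\Z^2$,
where the known obstruction concerns projections of finite range \cite{CMST}.

In section 5 we apply the inequality to the quantum Hall effect. It is known that
a Chern band has no {\em complete} basis of well localized functions
\cite{MPPT}, \cite{LT}. On the hyperbolic plane we find that a definite density
of states must be left over. In a disordered band with summable projection, the
states which are not summably localized number at least $|C|\phi/2$ per cell.
For a weakly disordered lowest Landau level in a field $B>1$, this is $1/4\pi$
per unit area. Section 6 lists some of the fractions which arise.

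We have not found \eqref{ineq} in the literature, even for $n=1$. Its
limitations are the following. The decay rate which it permits is optimal at
half-integer exponents, and may exceed the optimal rate by less than $1/2$
between them. The converse is proved only for torsion-free groups. Finally, the
model has no interaction, and we do not claim that it explains the fractional
plateaux seen in experiments.

\section{Preliminaries}

\subsection{Twisted group algebras}
Let $\J$ be the hyperbolic plane of curvature $-1$, and let $\Gamma$ be a
cocompact Fuchsian group of signature $(g;\nu_1,\ldots,\nu_s)$. Put
$$
\phi=2g-2+\sum_{j}(1-1/\nu_j),
$$
so that a fundamental domain $\mathcal F$ has area $2\pi\phi$. Fix $o\in\J$ and
write $|\gamma|=d(o,\gamma o)$.

For $B\in\R$ let $L_B$ be the trivial Hermitian line bundle on $\J$, with a
connection whose first Chern form is $B\,d\mathrm{vol}/2\pi$. The magnetic
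translations $T_\gamma$ act on $L_B$ with multiplier $\bar\sigma_B$. Here
$\sigma_B=e^{iBc}$, and the area cocycle $c(\gamma,\gamma')$ is the signed area of
the triangle $(o,\gamma o,\gamma\gamma'o)$. In particular $|c|\le\pi$. We write
$C^*(\Gamma,\sigma_B)$ for the {\em full} twisted group $C^*$-algebra, and $\tr$
for its canonical trace and for the induced map on $K_0$. An idempotent
{\em over} a $C^*$-algebra means an idempotent in its tensor product with the
compact operators $\K$.

For an integer $n\ge1$ put $w_n(\gamma)=e^{(n-1)|\gamma|/2}$. Let
$\A_n(\Gamma,B)$ be the Banach $*$-algebra of functions $a:\Gamma\to\K$ with
$$
\sum_\gamma\|a(\gamma)\|\,w_n(\gamma)<\infty ,
$$
under $\sigma_B$-twisted convolution. It maps to
$C^*(\Gamma,\sigma_B)\otimes\K$, and injects into the reduced algebra tensored
with $\K$. An operator on $L^2(\J,L_B)\cong\ell^2(\Gamma)\otimes L^2(\mathcal F)$
which commutes with the $T_\gamma$ is described by its blocks $a(\gamma)$, and so
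is the Hamiltonian of a lattice model. Every idempotent in $\A_n(\Gamma,B)$ is
equivalent to one whose values are matrices of a fixed finite size. For such an
idempotent, $\tr P=\Tr P(1)$.

Let $\Gamma'\subset\Gamma$ have index $m$. Grouping $m$ cells into one gives the
{\em restriction} homomorphism $C^*(\Gamma,\sigma_B)\to
M_m(C^*(\Gamma',\sigma_B))$, which carries $\A_n(\Gamma,B)$ into
$\A_n(\Gamma',B)$. Both $\tr$ and $\phi$ are multiplied by $m$. Recall that
$\Gamma$ is residually finite and virtually torsion-free.

\subsection{The twisted Kasparov map and the Hall conductance}
Suppose that $\Gamma$ is torsion-free. Then $\Sigma=\Gamma\backslash\J$ is a
Riemann surface of genus $g\ge2$, and $\phi=2g-2$. A class $\xi\in K^0(\Sigma)$ is
determined by its rank and its degree. Let $\mu_B(\xi)$ be the index of the
operator $\bar\partial$ with coefficients in $\xi$ and in the bundle of modules
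$(L_B\otimes C^*(\Gamma,\sigma_B))/\Gamma$. We use two known facts. First, the
twisted Kasparov map
$$
\mu_B:K^0(\Sigma)\longrightarrow K_0(C^*(\Gamma,\sigma_B))
$$
is an isomorphism. For the reduced algebra this is proved in \cite{CHMM},
\cite{MM1}. The quotient map from the full to the reduced algebra is an
isomorphism in $K$-theory, by \cite{HK} and the stabilization theorem of
\cite{PR}. Second, the twisted $L^2$ index theorem \cite{MM1} gives
\begin{equation}\label{trace}
\tr\mu_B(\xi)=\deg\xi+\phi\,(B-\tfrac12)\rank\xi .
\end{equation}

We shall vary the field. For a compact interval $I$, let $A_I$ be the full
twisted crossed product of $C(I)$ by $\Gamma$, for the trivial action and the
multiplier $B'\mapsto\sigma_{B'}$. Define $\A_n(\Gamma,I)$ in the same way, using
functions $\Gamma\to C(I,\K)$. A {\em deformation} of an idempotent $P$ over
$C^*(\Gamma,\sigma_B)$ is an idempotent $(P_{B'})$ over $A_I$ with $P_B=P$, where
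$I$ is a neighbourhood of $B$.

\begin{lemma}[St\v reda formula]\label{streda}
Let $\Gamma$ be any cocompact Fuchsian group. Every idempotent $P$ over
$C^*(\Gamma,\sigma_B)$ has a deformation, which can be taken in $\A_n(\Gamma,I)$
if $P\in\A_n(\Gamma,B)$. There is an integer $C(P)$ such that, for every
deformation and all $B'$ near $B$,
$$
\tr P_{B'}=\tr P+\phi\,C(P)\,(B'-B),\qquad C(P_{B'})=C(P).
$$
This integer defines a homomorphism on $K_0$, and is unchanged by restriction. If
$\Gamma$ is torsion-free and $[P]=\mu_B(\xi)$, then $C(P)=\rank\xi$.
\end{lemma}

\begin{proof}
The algebra $C^*(\Gamma,\sigma_B)$ is the inductive limit of the $A_I$ as $I$
shrinks to $B$. Hence any lift of $P$ is nearly idempotent for small $I$. Since
$c$ is bounded, the same holds for the constant lift in $\A_n(\Gamma,I)$. The
holomorphic functional calculus then gives a deformation.

Let $\Gamma$ be torsion-free. The index of $\bar\partial$ with coefficients in
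$\xi$ is defined over $A_I$, and $K_0$ commutes with inductive limits. So
$[P_{B'}]=\mu_{B'}(\xi)$ for $B'$ near $B$, and \eqref{trace} gives the formula.
The general case follows by restriction to a torsion-free subgroup, which does
not change $\tr/\phi$.
\end{proof}

We call $C(P)$ the {\em Hall conductance} of $P$. The number $\phi\,C(P)$ is the
value of the higher trace of the area cocycle computed in
\cite[Theorem 3.3]{MM2}. Note that $C(1)=0$.

\section{Stable bundles and the full $C^*$-algebra}

In this section we prove the inequality for $n=1$. Let $\Sigma$ be a compact
Riemann surface of genus $g\ge2$. Fix integers $k\ge1$ and $a$, and put $d=ka+1$.
The moduli space $\N$ of stable bundles of rank $k$ and degree $d$ on $\Sigma$ is
a smooth projective variety of dimension $k^2(g-1)+1$. There is a universal bundle
$\E$ on $\Sigma\times\N$, see \cite{NS}, \cite{AB}. Let $\pi$ be the projection to
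$\N$. Fix a stable bundle $W$ of rank $k$ and degree $ka$. By Riemann--Roch, the
class $-\pi_!(W^*\otimes\E)\in K^0(\N)$ has rank
$$
r=k^2(g-1)-k .
$$

\begin{lemma}\label{BN}
The Chern class $c_{r+1}(-\pi_!(W^*\otimes\E))$ is nonzero in rational
cohomology. Hence neither $-\pi_!(W^*\otimes\E)$ nor its dual is the class of a
topological vector bundle.
\end{lemma}

\begin{proof}
Represent $R\pi_*(W^*\otimes\E)$ by a map $F^0\to F^1$ of algebraic vector
bundles, whose kernel at $t\in\N$ is $\Hom(W,\E_t)$. Let $Z$ be the locus where
this kernel is nonzero. Its expected codimension is $r+1$, so its expected
dimension is $k$.

Suppose that a nonzero map $W\to\E_t$ has image of rank $j<k$. The image is a
proper quotient of the stable bundle $W$, so its degree is at least $ja+1$. Its
slope is then at least $a+1/j>d/k$, contradicting the stability of $\E_t$. Thus
every nonzero map is injective, with cokernel of length one.

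Conversely, let $E$ be a bundle containing $W$ with colength one. A subsheaf of
$E$ of rank $0<j<k$ meets $W$ in a subsheaf of degree at most $ja-1$. It
therefore has degree at most $ja$, and $E$ is stable. Such bundles $E$ are
parametrized by the projective bundle $\mathbb P(W)$, which has dimension $k$.

So $Z$ is nonempty and of the expected dimension. By the Thom--Porteous formula
\cite[Theorem 14.4]{Fu}, the class $c_{r+1}(F^1-F^0)$ is then represented by a
positive cycle with support $Z$. Such a cycle has positive degree in a projective
embedding.
\end{proof}

\begin{thm}[The threshold for the full algebra]\label{full}
Let $\Gamma$ be a cocompact Fuchsian group, and let $P$ be an idempotent over
$C^*(\Gamma,\sigma_B)$ with $C(P)\neq0$. Then $\tr P>|C(P)|\,\phi/2$.
\end{thm}

\begin{proof}
Put $k=|C(P)|$ and suppose that $\tr P\le k\phi/2$. By Lemma \ref{streda}, there
is an open interval $I$ of fields $B'$ for which $C(P_{B'})=C(P)$ and
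$\tr P_{B'}<k\phi/2$. Restrict to a torsion-free subgroup of index so large that
the interval $\phi I$ has length greater than one, and call this subgroup
$\Gamma$. We may then choose $B'\in I$ and $d\equiv1\pmod k$ such that
$$
B'\phi=d/k\quad\text{if } C(P)=-k,\qquad\qquad
B'\phi=-d/k\quad\text{if } C(P)=k .
$$
In the first case put $\E'=\E$ and $\xi_0=-[W^*]$. In the second put $\E'=\E^*$
and $\xi_0=[W\otimes K_\Sigma]$. In both cases $\E'_t$ is stable of slope
$B'\phi$, and $\rank\xi_0=C(P)$. Formula \eqref{trace} gives
$$
\tr\mu_{B'}(\xi_0)=k(g-1)-1 .
$$
Write $[P_{B'}]=\mu_{B'}(\xi)$. Then $\xi$ and $\xi_0$ have the same rank, so their
traces differ by an integer. Since $\tr P_{B'}<k(g-1)$, we have
\begin{equation}\label{points}
\xi_0=\xi+j\,[\mathcal O_p],\qquad j\ge0,
\end{equation}
where $p$ is a point of $\Sigma$.

By the Narasimhan--Seshadri theorem \cite{NS}, \cite{AB}, each $\E'_t$ has a
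Hermitian metric of constant central curvature, unique up to a scalar. We fix the
scalars by choosing a smooth metric on $\det\E'|_{\{p\}\times\N}$, and the metrics
then depend smoothly on $t$. The tensor product of $L_{B'}^{-1}$ with the pullback
of $\E'_t$ to $\J$ is flat. Its space $U_t$ of parallel sections is a unitary
$\sigma_{B'}$-representation of $\Gamma$, and
$\E'_t=(L_{B'}\otimes U_t)/\Gamma$. The $U_t$ form a vector bundle $U$ over $\N$.
By the universal property of the full algebra we get a $*$-homomorphism
$$
C^*(\Gamma,\sigma_{B'})\longrightarrow C(\N,\operatorname{End}U).
$$

This homomorphism carries the idempotent $P_{B'}$ to a vector bundle $V$ on $\N$.
It carries the index $\mu_{B'}(\xi)$ to the index of the family of
$\bar\partial$-operators with coefficients in $\xi\otimes\E'_t$, which is
$\pi_!(\xi\otimes\E')$. By \eqref{points},
$$
\pi_!(\xi_0\otimes\E')=[V]+j\,[\E'|_{\{p\}\times\N}]
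$$
is the class of a vector bundle. In the first case the left side is
$-\pi_!(W^*\otimes\E)$. In the second it is the dual of this class, by Serre
duality. Either case contradicts Lemma \ref{BN}.
\end{proof}

\section{The spectral surface}

Throughout this section $\Gamma$ is torsion-free. We fix an integer $n\ge1$ and a
lift of $\Gamma$ to $SL(2,\R)$. Our aim is the following statement.

\begin{thm}\label{spectral}
There exist a closed connected oriented surface $X$ with
$\chi(X)=n^2\chi(\Sigma)$, a map $f:X\to\Sigma$ of degree $n$, a constant $K$, and
a homomorphism
$$
\rho:\Gamma\longrightarrow GL(n,\ell^1(G)),\qquad G=\pi_1(X),
$$
such that each entry of $\rho(\gamma)$ is supported on $f_*^{-1}(\gamma)$ and has
norm at most $Kw_n(\gamma)$.
\end{thm}

\subsection{Construction of the surface}
Cut $\Sigma$ into pairs of pants along closed geodesics. Divide each pair of pants
into two ideal triangles which spiral onto its boundary, and lift this picture to
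$\J$. We call the lifts of the closed geodesics {\em axes}. A {\em leaf} is an
axis or a side of a triangle.

Within a lifted pair of pants the triangles are joined in the pattern of a tree,
and the lifted pairs of pants themselves form a tree. The triangles of a lifted
pair of pants which share an ideal vertex $x$ form a {\em fan}. The sides of the
fan through $x$ converge, in one direction, to an axis with endpoint $x$. Each
axis is the limit of exactly one fan from each side.

An ideal point is a line in $\R^2$, and we denote a vector spanning it by the same
letter. A monomial of degree $n-1$ in such vectors spans a line in
$S=\Sym^{n-1}\C^2$. For a leaf $\ell=(x,y)$, the $n$ monomials in $x,y$ form a basis
of $S$.

We now define a graph. For each triangle $T$ with vertices $x,y,z$, take a black
vertex for each monomial of degree $n-1$ in $x,y,z$, and a white vertex for each
monomial of degree $n-2$. Join the white vertex $m$ to $mx$, $my$ and $mz$. For each
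side $\ell=(x,y)$ and each monomial $m$ of degree $n-1$ in $x,y$, take a further
vertex $v(\ell,m)$. Join it to the black vertex $m$ in each of the two triangles
adjacent to $\ell$. Each triangle contains $n^2$ black and white vertices, and all
of them are trivalent.

Let $x,y,z$ be in the cyclic order given by the orientation. For $0\le i\le n-1$,
the black and white vertices with exponent $i$ in $x$ form a path across $T$. It
starts on the side $(x,y)$, alternately divides by $y$ and multiplies by $z$, and
ends on the side $(x,z)$. Define paths at $y$ and $z$ by cyclic permutation.

Every edge lies on exactly two of these paths, and they traverse it in opposite
directions. Indeed, the edge from $m$ to $my$ is traversed from black to white by a
path at $x$, and from white to black by a path at $z$. An edge meeting the side
$(x,y)$ is used by a path at $x$ to enter $T$, and by a path at $y$ to leave. At a
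trivalent vertex, the three paths use the three pairs of edges.

Along a fan with vertex $x$, the paths with a given exponent of $x$ join up to
form a bi-infinite path. Let $\ell$ be an axis and let $m$ be a monomial of degree
$n-1$ in its endpoints. On each side of $\ell$, select the bi-infinite path whose
exponent is the exponent in $m$ of the vertex of the fan. Attach a strip
$\R\times[0,1]$ along these two paths, and do so equivariantly for all $\ell$ and
$m$. We obtain a connected surface $\widehat X$ on which $\Gamma$ acts freely. The
quotient $X$ is a closed surface, made of a finite graph and of annuli. There are
$4g-4$ triangles in $\Sigma$, so
$$
\chi(X)=-\tfrac12\,n^2(4g-4)=n^2\chi(\Sigma).
$$

For $n=1$ the construction returns $\Sigma$, as the dual graph of the
triangulation with one annulus for each closed geodesic. For general $n$, collapse
the black and white vertices of each triangle to a point. This extends to a map
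$f:X\to\Sigma$ which takes $n$ annuli of $X$ onto each annulus of $\Sigma$. Orient
the annuli of $X$ by pullback. Since each edge is traversed once in each
direction, these orientations fit together. Thus $X$ is oriented and $\deg f=n$.
The covering $\widehat X\to X$ corresponds to the kernel of $f_*$.

\subsection{The modules attached to the leaves}
For $p\in\widehat X$, let $U_p$ be the $\ell^1$ space on the fibre of the universal
covering of $X$ over the image of $p$. It is a free right $\ell^1(G)$-module of
rank one, and parallel transport along a path in $\widehat X$ is an isometric
module map. We grade $U_p$ by $\Gamma$. The summand $U_p^\gamma$ is supported on the
points of the fibre which project to $\gamma^{-1}p\in\widehat X$. Parallel
transport preserves the grading, and
\begin{equation}\label{grading}
U_p^\gamma\cdot h=U_p^{\gamma f_*(h)}\quad(h\in G),\qquad\qquad
U^\gamma_p=U^{\gamma'\gamma}_{\gamma'p}\quad(\gamma'\in\Gamma).
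\end{equation}

If $\ell$ is a side, let $U_{\ell,m}$ be the fibre at $v(\ell,m)$. If $\ell$ is an
axis, let $U_{\ell,m}$ be the space of parallel sections over the strip attached to
$\ell$ and $m$. Put
$$
V_\ell=\bigoplus_m\ \C m\otimes U_{\ell,m},
$$
where $m$ runs over the monomials of degree $n-1$ in the endpoints of $\ell$. A map
$M:V_\ell\to V_{\ell'}$ has the form
$m\otimes u\mapsto\sum_{m'}m'\otimes M_{m'm}u$. We call it {\em dominated} if
$\|M_{m'm}\|$ is at most the absolute value of the coefficient of $m'$ in the
expansion of $m\in S$. This condition does not depend on the vectors chosen at the
ideal points.

\begin{lemma}\label{dominated}
There is a $\Gamma$-equivariant family of dominated isomorphisms of graded modules
$M(\ell',\ell):V_\ell\to V_{\ell'}$, indexed by pairs of leaves, such that
$M(\ell'',\ell')M(\ell',\ell)=M(\ell'',\ell)$.
\end{lemma}

\begin{proof}
We first cross a triangle $T$. Write $y=\alpha x+\beta z$. Let $V_T$ be the sum of
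the modules $\C m\otimes U_m$ over the black vertices of $T$, modulo the relations
$$
my\otimes u_{my}=\alpha\,mx\otimes u_{mx}+\beta\,mz\otimes u_{mz}.
$$
Here $m$ is a white vertex, $u\in U_m$, and the subscripts denote the transports of
$u$ along the three edges. The module $V_T$ depends neither on the choice of
vectors nor on the ordering of $x,y,z$.

The relations express each generator divisible by $y$, exactly once, in terms of
generators with one factor $y$ fewer. Hence the natural map $V_{(x,z)}\to V_T$ is
an isomorphism, and likewise for the other two sides. This defines $M$ for the
sides of $T$, and the cocycle identity holds among them. Under the map from the
side $(x,y)$ to the side $(x,z)$, the block from $x^iy^j$ to $x^{i+q}z^{j-q}$ is
$\alpha^q\beta^{j-q}$ times a sum of $\binom jq$ parallel transports. So the map is
dominated. For $q=0$ the transport is along the path at $x$ with exponent $i$.

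Next we cross a fan. Let its sides $\ell_t=(x,y_t)$ converge to the axis
$\ell=(x,y)$ as $t\to+\infty$. Choose the vectors so that $y_t=y+s_tx$, with $s_t$
decreasing to zero. Identify $V_{\ell_t}$ with $V_\ell$ by sending
$x^iy_t^j\otimes u$ to $x^iy^j\otimes u$, where $u$ is extended to a parallel
section over the strip. Then $M(\ell_{t+1},\ell_t)$ and its inverse become unipotent
triangular matrices. Their blocks from $x^iy^j$ to $x^{i+q}y^{j-q}$ have norm at
most $\binom jq(s_t-s_{t+1})^q$.

Since $\sum_{t\ge0}(s_t-s_{t+1})<\infty$, the product of these matrices from $t$
onwards converges to an invertible map $M(\ell,\ell_t)$. By the binomial theorem,
the blocks of this map and of its inverse have norm at most $\binom jq s_t^q$. So
both are dominated. By construction they are compatible with the maps between the
$V_{\ell_t}$, and they do not depend on the choice of vectors.

As the triangles and the pairs of pants form trees, these maps extend uniquely to
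a family satisfying the cocycle identity. The family is equivariant and preserves
the grading.

It remains to check domination. Any two leaves are joined by a finite chain of
steps of the two kinds above, in which each intermediate leaf separates its two
neighbours. The leaves of the chain bound nested arcs of the circle at infinity.
Lift these arcs to nested convex cones in $\R^2$, and choose the vectors on the
edges of the cones. Then the change of basis from each leaf to the next has
nonnegative entries, both in $\R^2$ and in $S$. No cancellation occurs in the
product of these matrices. The composite of the dominated steps is therefore
dominated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectral}]
Fix a side $\ell$. Choose a module basis $m\otimes\delta_m$ of $V_\ell$, where each
$\delta_m$ is a point mass whose degree is the identity of $\Gamma$. An element
$\gamma$ maps $V_\ell$ to $V_{\gamma\ell}$ by $m\otimes u\mapsto\gamma m\otimes u$.
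Let $\rho(\gamma)$ be the matrix of $M(\ell,\gamma\ell)\circ\gamma$. Equivariance and
the cocycle identity show that $\rho$ is a homomorphism. By \eqref{grading} the
entries of $\rho(\gamma)$ are supported on $f_*^{-1}(\gamma)$.

By domination, the norms of these entries are bounded by the absolute values of
the matrix entries of $\gamma$ on $S$. For the Euclidean norm on $\R^2$ determined
by $o$ we have $\|\gamma\|=e^{|\gamma|/2}$. Hence the entries are
$O(e^{(n-1)|\gamma|/2})$.
\end{proof}

\section{Range of the trace and the Hall conductance on projections}

We can now prove the main inequality, by transporting an idempotent to the
spectral surface. This multiplies its trace by $n$ and the Euler characteristic
by $n^2$, and leaves its Hall conductance unchanged.

\begin{thm}[The density inequality]\label{main}
Let $\Gamma$ be a cocompact Fuchsian group, let $B\in\R$, and let $n\ge1$ be an
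integer. Every idempotent $P\in\A_n(\Gamma,B)$ with $C(P)\ne0$ satisfies
$$
\tr P>n\,|C(P)|\,\phi/2 .
$$
\end{thm}

\begin{proof}
We may assume that $\Gamma$ is torsion-free and that $P$ takes values in finite
matrices. Choose a deformation $(P_{B'})$ in $\A_n(\Gamma,I)$, also with values in
finite matrices. Let $X$, $f$, $G$ and $\rho$ be as in Theorem \ref{spectral}, and
put
$$
\Psi(a)=\sum_\gamma a(\gamma)\otimes\rho(\gamma).
$$
The bound on $\rho$ shows that this sum converges in $\ell^1$ on $G$. Since
$\rho(\gamma)$ is supported over $\gamma$, the map $\Psi$ is a homomorphism into the
$\ell^1$ algebra of $G$ twisted by $f^*\sigma_{B'}$. For the same reason, the
coefficient of $\Psi(a)$ at the identity is $a(1)\otimes1_n$. Hence
$$
\tr\Psi(P_{B'})=n\tr P_{B'}.
$$

Give $X$ a hyperbolic metric, with area cocycle $c_X$. We have $\phi_X=n^2\phi$. On
the fundamental class of $X$, up to a common sign, $c_X$ takes the value
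$2\pi n^2\phi$ and $f^*c$ takes the value $2\pi n\phi$. So $f^*c-c_X/n$ is the
coboundary of a real function $\beta$ on $G$. Multiplication by $e^{iB'\beta}$
identifies our twisted $\ell^1$ algebra with $\A_1(G,B'/n)$, isometrically and
preserving the trace. It does so over the whole interval $I$.

Thus $Q=\Psi(P)$ is an idempotent in $\A_1(G,B/n)$, and $\Psi(P_{B'})$ is a
deformation of it. Applying Lemma \ref{streda} on both surfaces gives
$$
n^2\phi\,C(Q)\,\frac{B'-B}{n}=n\,\phi\,C(P)\,(B'-B),
$$
so $C(Q)=C(P)$. Theorem \ref{full} for the group $G$ now gives
$n\tr P>|C(P)|\,n^2\phi/2$.
\end{proof}

The extremal examples are Landau levels. For $b>1/2$, the orthogonal projection
onto the square integrable holomorphic sections of $L_b$ is a weighted Bergman
projection. Its kernel has absolute value
\begin{equation}\label{landau}
\frac{2b-1}{4\pi}\,\cosh\bigl(d(z,w)/2\bigr)^{-2b}.
\end{equation}
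So its trace is $\phi(b-\frac12)$, and its blocks are $O(e^{-b|\gamma|})$. The series
$\sum_\gamma e^{-t|\gamma|}$ converges for $t>1$. Hence the projection lies in
$\A_n(\Gamma,b)$ when $b>(n+1)/2$, and varying $b$ shows that $C=1$. Letting $b$
decrease to $(n+1)/2$, we see that the constant $n/2$ in Theorem \ref{main} is
optimal for every $\Gamma$ and every $n$.

\begin{thm}[The positive cone]\label{converse}
Let $\Gamma$ be torsion-free. A class $x\in K_0(C^*(\Gamma,\sigma_B))$ is the class
of a projection in $\A_n(\Gamma,B)$ if and only if
$$
C(x)=0\ \text{ and }\ \tr x\ge0,\qquad\text{or}\qquad
C(x)\neq0\ \text{ and }\ \tr x>n\,|C(x)|\,(g-1).
$$
For $n=1$ these classes form the positive cone of $K_0(C^*(\Gamma,\sigma_B))$.
\end{thm}

\begin{proof}
Necessity follows from Theorems \ref{main} and \ref{full}. By \eqref{trace}, a class
is determined by its trace and its Hall conductance. If $C(x)=0$, then $\tr x$ is
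an integer and $x$ is a multiple of $[1]$.

Suppose that $C(x)=\pm k$ with $k\ge1$, and that the inequality holds. Put
$$
b=\frac12+\frac{\tr x}{k\phi}>\frac{n+1}2 .
$$
By \eqref{trace}, the number $k\phi(\pm b-B)$ is an integer. Take a stable bundle of
rank $k$ and of this degree, with its metric of constant central curvature. Its
pullback to $\J$, tensored with $L_B$, is isomorphic to a sum of $k$ copies of
$L_{\pm b}$. Let $P$ be the projection onto its square integrable holomorphic
sections for the upper sign, and antiholomorphic sections for the lower sign.

By \eqref{landau}, $P$ lies in $\A_n(\Gamma,B)$ and has trace
$k\phi(b-\frac12)=\tr x$. Replacing $B$ by a nearby $B'$ gives a deformation in
which $b$ becomes $b\pm(B'-B)$. So $C(P)=\pm k$, and $[P]=x$.
\end{proof}

\begin{cor}[Optimal decay]\label{decay}
Let $\Gamma$ be any cocompact Fuchsian group. Let $P$ be an idempotent with
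$C(P)\ne0$ and $\|P(\gamma)\|=O(e^{-b|\gamma|})$, where $b>1$. Then
$$
b\le\frac12\left\lceil 1+\frac{2\tr P}{|C(P)|\,\phi}\right\rceil .
$$
Equality holds for the Landau levels \eqref{landau} with $2b\in\Z$. In particular,
an idempotent which decays faster than every exponential has Hall conductance
zero.
\end{cor}

\begin{proof}
Let $n=\lceil 2\tr P/(|C(P)|\phi)\rceil$, which is positive by Theorem \ref{full}.
If $b>(n+1)/2$, then $P\in\A_n(\Gamma,B)$, contradicting Theorem \ref{main}.
\end{proof}

\begin{cor}[Absence of idempotents]\label{kadison}
Let $\Gamma$ be torsion-free and let $\sigma$ be any multiplier. Then every nonzero
idempotent in a matrix algebra over $\ell^1(\Gamma,\sigma)$ has trace at least one.
The only idempotents of $\ell^1(\Gamma,\sigma)$ are $0$ and $1$.
\end{cor}

\begin{proof}
The multiplier is cohomologous to some $\sigma_B$. A nonzero idempotent $P$ has
positive trace, since the trace is faithful on the reduced algebra. If $C(P)=0$
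the trace is an integer, and otherwise it exceeds $g-1\ge1$. For the last
assertion, apply this to $P$ and to $1-P$.
\end{proof}

\section{Stable gaps, disorder and the Quantum Hall Effect}

\subsection{Stable gaps}
Let $\Gamma$ be any cocompact Fuchsian group. A lattice Hamiltonian with $N$
orbitals per cell is a self-adjoint element $H\in M_N(C^*(\Gamma,\sigma_B))$. We say
that $E\in\R$ lies in a {\em stable gap} if $H-E$ is invertible in this algebra.
This means that $E$ is outside the spectrum of $H$ in every unitary
$\sigma_B$-representation, so that the gap survives all abelian and nonabelian
Bloch boundary conditions. It is enough that $H$ and $(H-E)^{-1}$ have summable
kernels.

For such an $E$, the Fermi projection $P_E$ belongs to the full algebra. If $E<E'$
lie in stable gaps with different Hall conductances, Theorem \ref{full} gives
\begin{equation}\label{gaps}
\tr P_{E'}-\tr P_E>|C(P_{E'})-C(P_E)|\,\phi/2 .
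\end{equation}
The same fraction measures how much of the sample must be altered in order to
change the conductance.

\begin{cor}[Stability of conductance]\label{rewire}
Let $H$ and $H'$ have stable gaps at $0$, with Hall conductances $C\neq C'$. Suppose
that $(1-e)(H-H')(1-e)=0$ for a projection $e\in M_N(\C)$. Then
$$
\rank e>|C-C'|\,\phi/2 .
$$
\end{cor}

\begin{proof}
Let $P$ and $P'$ be the Fermi projections, and work in a faithful representation.
There is a $\delta>0$ such that $\langle v,Hv\rangle\le-\delta$ for all unit vectors
$v$ in the range of $P$. For these vectors,
$$
\delta\le\|H'\|\,\|P'v\|^2+2\|H-H'\|\,\|ev\| .
$$
So $P(P'+e)P$ is bounded below by a positive multiple of $P$. Hence $P$ is
equivalent to a subprojection of $P'\oplus e$. Theorem \ref{full}, applied to the
complement, gives
$$
\tr P'+\rank e-\tr P>|C-C'|\,\phi/2 .
$$
Add this to the inequality obtained by exchanging $H$ and $H'$.
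\end{proof}

The size of $H-H'$ plays no role here. Since $\Gamma$ may be replaced by any subgroup
of finite index, the corollary applies to alterations of any period.

\subsection{Disordered bands}
Let $Y$ be a compact path-connected metric space with a Borel probability measure,
and give $\Omega=Y^\Gamma$ the product measure. By a {\em kernel} we mean a
measurable family $A_\omega(x,y)$ of compact operators, indexed by $x,y\in\Gamma$,
which is covariant: $A_{\gamma\omega}=T_\gamma A_\omega T_\gamma^{-1}$. Fix $n$ and put
$$
\|A\|_\infty=\sum_y\sup_\omega\|A_\omega(1,y)\|\,w_n(y),\qquad
\|A\|_1=\EE\sum_y\|A_\omega(1,y)\|\,w_n(y).
$$
By covariance, both norms are unchanged by taking adjoints. Also $\|AA'\|_1$ and
$\|A'A\|_1$ are at most $\|A\|_\infty\|A'\|_1$. Call a kernel {\em local} if it is
bounded, has finite range, and each $A_\omega(1,y)$ depends on finitely many
coordinates of $\omega$. Local kernels are dense for $\|\cdot\|_1$.

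A {\em random band of order $n$} is a pair of self-adjoint kernels $P$ and $h$,
continuous in $\omega$ and of finite norm $\|\cdot\|_\infty$, with $P^2=P$ and
$h=PhP$. In applications $P$ is the spectral projection of a Hamiltonian $H$ onto
an isolated band, and $h=HP$.

If $\omega$ is fixed by a subgroup $\Gamma'$ of finite index, then
$P_\omega\in\A_n(\Gamma',B)$. Any such $\omega$ can be joined to a constant
configuration through $\Gamma'$-periodic ones. So the Hall conductance $C$ of
$P_\omega$, and its trace $\tau$ per cell of $\Gamma$, are the same for all periodic
$\omega$.

We shall use periodic approximation in the following form. Let $\Gamma'$ run through
a decreasing sequence of normal subgroups of finite index with trivial
intersection, and choose $\omega$ periodic, with independent values on the cosets.
This law is $\Gamma$-invariant. The expectation of any uniform limit of bounded
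Borel functions of finitely many coordinates converges to its expectation on
$\Omega$. Replacing $P$ by an equivalent idempotent with values in finite matrices,
we see in particular that $\tau=\EE\Tr P_\omega(1,1)$.

Call an eigenvalue of $h_\omega$ on the range of $P_\omega$ {\em $n$-localized} if it
has finite multiplicity, and all its eigenvectors satisfy
$$
\sum_y\|\psi(y)\|\,w_n(y)<\infty .
$$
No uniformity in the eigenvalue or in $\omega$ is required. Let $\Pi_\omega$ be the
sum of the corresponding eigenprojections, and put
$\tau_{\rm loc}=\EE\Tr\Pi_\omega(1,1)$.

\begin{thm}[Density of extended states]\label{extended}
Every random band of order $n$ satisfies
$$
\tau-\tau_{\rm loc}\ \ge\ n\,|C|\,\phi/2 .
$$
\end{thm}

\begin{proof}
We may assume that $C\ne0$. We shall use the localized states to split off a free
module from a periodic approximation of $P$.

{\em Step 1: labelling the states.} Multiply $Y$ by an interval, to provide
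independent uniform labels on the sites. Attach each $n$-localized eigenvalue to
the site $x$ at which the $(x,x)$ block of its eigenprojection has the largest
trace, breaking ties by the labels. The pairs $(\omega,E)$ with $E$ an $n$-localized
eigenvalue form a Borel set with countable sections. By the Lusin--Novikov theorem
we can therefore choose, measurably, an orthonormal eigenbasis $\psi_{1,j}$ for the
eigenvalues attached to $1$. Define $\psi_{x,j}$ by covariance, and let $E_{x,j}$ be
its eigenvalue.

Fix $J$. Keep only the vectors with $j\le J$ and
$\sum_y\|\psi_{x,j}(y)\|w_n(x^{-1}y)\le J$, and set the others equal to zero. They
are the columns of a kernel $\Phi$ with $\|\Phi\|_1<\infty$ and $P\Phi=\Phi$. The
operator $\chi=\Phi^*\Phi$ is a diagonal projection on $\ell^2(\Gamma)\otimes\C^J$.
By covariance,
$$
\tau_J:=\EE\Tr\chi(1,1)=\EE\Tr(\Phi\Phi^*)(1,1)\longrightarrow\tau_{\rm loc}
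\qquad(J\to\infty).
$$

{\em Step 2: an approximate left inverse.} Let $F_0$ be the truncation of $\Phi$ to
range $R$. Put $q(t)=1-t^2/t_0^2$, where $t_0>2\|h\|_\infty$. Let $F_l$ be the kernel
whose column $(x,j)$ is obtained by applying $q(h-E_{x,j})^l$ to that column of
$F_0$. Then $\|F_l\|_\infty<\infty$, and
$$
(F_l^*\Phi)_{(x,j),(x',j')}
=q(E_{x',j'}-E_{x,j})^l\,(F_0^*\Phi)_{(x,j),(x',j')} .
$$
Since $\|F_0^*\Phi\|_1<\infty$, dominated convergence shows that the entries with
$E_{x',j'}\ne E_{x,j}$ tend to zero in $\|\cdot\|_1$ as $l\to\infty$. The remaining
entries have $x=x'$. They tend to the entries of $\chi$ as $R\to\infty$, because the
truncated vectors converge in $\ell^2$.

Given $\varepsilon>0$, we thus find $F$ with $\|F\|_\infty<\infty$ and
$\|F^*P\Phi-\chi\|_1<\varepsilon$. Now approximate, in this order, $\Phi$ by a local
kernel $W$, then $F$ by a local kernel, and then $\chi$ by a local diagonal
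projection. Keeping the letters $F$ and $\chi$, we may assume that
$$
\|F^*PW-\chi\|_1<\varepsilon,\qquad \EE\Tr\chi(1,1)>\tau_J-\varepsilon .
$$

{\em Step 3: periodic approximation.} The function
$$
r(\omega)=\sum_y\|(F^*PW-\chi)_\omega(1,y)\|\,w_n(y)
$$
is a uniform limit of bounded Borel functions of finitely many coordinates. Hence
there are a subgroup $\Gamma'$ of finite index and a $\Gamma'$-periodic $\omega$ such
that the average of
$$
\Tr\chi_\omega(x,x)-2J\,r(x^{-1}\omega)
$$
over the cosets exceeds $\tau_J-(2J+1)\varepsilon$. Keep the indices $(x,j)$ which
are selected by $\chi_\omega$ and satisfy $r(x^{-1}\omega)<1/2$. They form $m$ orbits
under $\Gamma'$, where
$$
m/[\Gamma:\Gamma']>\tau_J-(2J+1)\varepsilon .
$$

Restrict $F_\omega$ and $W_\omega$ to these columns, and drop $\omega$ from the
notation. The weighted row sums of $F^*PW-1$ are less than $1/2$. By the Neumann
series, $F^*PW$ is an invertible $m\times m$ matrix over the weighted twisted
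$\ell^1$ algebra of $\Gamma'$. Therefore
$$
e=PW\,(F^*PW)^{-1}F^*P
$$
is an idempotent in $\A_n(\Gamma',B)$. It satisfies $eP=Pe=e$, and is equivalent to
the identity matrix of size $m$. The idempotent $P-e$ has Hall conductance $C$ and
trace $[\Gamma:\Gamma']\tau-m$. Theorem \ref{main} for $\Gamma'$ gives
$$
\tau-\tau_J+(2J+1)\varepsilon>n\,|C|\,\phi/2 .
$$
Let $\varepsilon\to0$ and then $J\to\infty$.
\end{proof}

\subsection{The disordered Landau level}
Let $H_B$ be the magnetic Laplacian on $L^2(\J,L_B)$, and let $v$ be a bounded real
function of compact support. For $\omega\in[-1,1]^\Gamma$ with independent
identically distributed coordinates, consider
$$
H_\omega=H_B+\lambda\sum_{\gamma}\omega_\gamma\,v(\gamma^{-1}\,\cdot\,).
$$
The resolvent kernel of $H_B$ at the energy $B^2+s(1-s)$ has a logarithmic
singularity on the diagonal, and is $O(e^{-d\operatorname{Re}s})$ at large distance
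$d$, see \cite{Com}. The lowest Landau level corresponds to $s=B$.

Suppose that $B>(n+1)/2$. On a small circle around this level, the resolvent is then
bounded in $\A_n(\Gamma,B)$. For small $\lambda$, the Neumann series and the Riesz
integrals show that the lowest band of $H_\omega$ is a random band of order $n$. By
homotopy in $\lambda$ it has $C=1$ and $\tau=\phi(B-\frac12)$. Dividing Theorem
\ref{extended} by the area $2\pi\phi$ of a cell, we obtain

\begin{cor}\label{landauband}
Let $B>(n+1)/2$ and let $\lambda$ be sufficiently small. The states of the lowest
band of $H_\omega$ which are not $n$-localized have density at least $n/4\pi$ per
unit area, for every single-site distribution.
\end{cor}

\begin{rem}
The constant cannot be increased, since the density of the whole band tends to
$n/4\pi$ as $B$ decreases to $(n+1)/2$. For $n=1$ the localized states have density
at most $(B-1)/2\pi$. This is the critical density for interpolation by integrable
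holomorphic sections, in the theory initiated by Seip \cite{Se}. The remaining
states belong to the continuous spectrum, or to eigenvalues which have infinite
multiplicity or a non-summable eigenfunction. We do not decide between these
possibilities here.
\end{rem}

\section{Fractional thresholds: phenomenology}

The quantity $\phi/2$ now has three meanings. By \eqref{gaps} it is the least number
of states per cell between two stable gaps with different conductances. By
Corollary \ref{rewire} it bounds from below the number of orbitals per cell which
must be altered to change the conductance. By Theorem \ref{extended} it bounds from
below the number of states per cell which escape summable localization in a Chern
band. The table gives its value for several of the orbifolds considered in
\cite{MM2}, and for a smooth surface of genus two.

\medskip
\begin{center}
{\small
\begin{tabular}{|c||c|c|} \hline
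orbifold & $\phi$ & threshold $\phi/2$ \\ \hline\hline
$\Sigma(0;2,3,7)$ & $1/42$ & $1/84$ \\ \hline
$\Sigma(0;3,6,6)$ & $1/3$ & $1/6$ \\ \hline
$\Sigma(0;5,5,5)$ & $2/5$ & $1/5$ \\ \hline
$\Sigma(1;3)$ & $2/3$ & $1/3$ \\ \hline
$\Sigma(1;6,6,6)$ & $5/2$ & $5/4$ \\ \hline
genus $2$ & $2$ & $1$ \\ \hline
\end{tabular}}
\end{center}
\medskip

These thresholds constrain the models of hyperbolic Chern insulators which can be
built, such as those studied in \cite{SCBM}. Applying Theorem \ref{full} to $P_E$ and
to $1-P_E$, we see that a stable gap with conductance $C\neq0$ requires more than
$|C|\phi$ orbitals per cell. On a smooth surface of genus $g$ with $B=0$ the traces
are integers, so at least $2|C|(g-1)+2$ orbitals are needed. In particular, no model
with two or three orbitals per cell on such a surface has a stable gap with nonzero
Hall conductance. In the Euclidean plane two orbitals suffice.

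For curvature $-R^{-2}$, the threshold per unit area is $|C|/4\pi R^2$. It vanishes
in the Euclidean limit $R\to\infty$, which explains why it has no counterpart in the
flat theory.

\end{document}
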